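\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\BW}{BW}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\smod}{smod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gev}{\mathfrak{g}_{\bar 0}}
\newcommand{\god}{\mathfrak{g}_{\bar 1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
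\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Brauer theorem for finite group superschemes]{A Brauer theorem for
finite group superschemes: types, Galois twists and division superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an ordinary affine scheme $X$ to every finite group superscheme over a
field of odd characteristic. We prove that the conjugation invariant part of its
even $\ell$-adic cohomology counts the irreducible representations of type M, and
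that of its odd cohomology counts those of type Q, compatibly with the Galois
action. This follows from a decomposition of the $K$-theory of $X$ in terms of the
division superalgebras of endomorphisms of the irreducible representations. For an
arbitrary restricted Lie superalgebra and an arbitrary $p$-character, the number of
simple supermodules of each type can thus be read off from an exponential sum over
the solutions of $y^{[p]}-y=x^2$, $[y,x]=0$.
\end{abstract}

\maketitle

\section{Introduction}

Brauer proved that a finite group has as many irreducible representations over an
algebraically closed field of characteristic $p$ as it has $p$-regular conjugacy
classes. Berman and Witt added the Galois action and obtained the count over any
field (see \cite{CR}). These theorems apply to every finite group, and they require
no construction of the representations.

In the super setting there is a second thing to determine. Over an algebraically
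closed field, the endomorphisms of an irreducible representation form either the
ground field (type M) or the Clifford superalgebra on one generator (type Q). Over
a general field they form a division superalgebra, described by the invariants of
Wall \cite{Wall}. For $\bZ/2\bZ$-graded twisted group algebras of finite groups
over $\mathbb{C}$, each type is again counted by conjugacy classes (see \cite{Joz}),
and Ichikawa and Tachikawa found the real division superalgebras by a
Frobenius--Schur indicator \cite{IT}.

Hayashi \cite{Hay} took up these questions for affine group superschemes over a
field $F$. He reduced the classification over $F$ to the study of Galois twists. He
then computed the twists and the Brauer--Wall classes for quasi-reductive
supergroups under additional hypotheses, using Shibata's Borel--Weil theory
\cite{Shi}. Sahi, Salmasian and Serganova \cite{SSS} have since solved the problem
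for a class of real Lie superalgebras containing the simple ones. These
computations start from a parametrization by highest weights, and explicit results
in positive characteristic, such as \cite[Section 6]{WZ}, start from a construction
of the modules. Neither is available for a general finite group superscheme, or
even for a general restricted Lie superalgebra.

In this paper we prove a theorem of Brauer's kind, separating the two types, for
all finite group superschemes in characteristic $p>2$. Let us begin with its most
concrete case. Let $\fg$ be a finite dimensional restricted Lie superalgebra over
$F$. Regard both $\gev$ and $\god$ as ordinary affine spaces, write
$x^2=\frac12[x,x]$, and set
\begin{equation}\label{eq:Xg}
X_\fg=\{(x,y)\in\god\times\gev:~[y,x]=0,\ \ y^{[p]}-y=x^2\}.
\end{equation}
For $\chi\in\gev^\vee$, let $U_\chi(\fg)$ be the reduced enveloping superalgebra,
and $\cL_\chi$ the Artin--Schreier sheaf of the function $\chi(y)$ on $X_\fg$. Let
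$n_M(\fg,\chi)$ and $n_Q(\fg,\chi)$ be the numbers of simple
$U_\chi(\fg)\otimes_F\bar F$-supermodules of type M and of type Q, up to parity
change.

\begin{thm}[Proposition \ref{prop:smooth}, Theorem \ref{thm:lie},
Corollary \ref{cor:sum}]\label{thmA}
The scheme $X_\fg$ is smooth, and the following hold for every $\fg$ and $\chi$.
\begin{enumerate}
\item We have
\[n_M(\fg,\chi)=\sum_{j\ \mathrm{even}}\dim H^j(X_{\fg,\bar F},\cL_\chi),\qquad
n_Q(\fg,\chi)=\sum_{j\ \mathrm{odd}}\dim H^j(X_{\fg,\bar F},\cL_\chi).\]
\item If $F=\bF_q$, there are integers $b_j\geq0$ with
$\sum_i b_{2i}=n_M(\fg,\chi)$ and $\sum_i b_{2i+1}=n_Q(\fg,\chi)$ such that
\[\sum_{(x,y)\in X_\fg(\bF_{q^r})}
\exp\Big(\frac{2\pi\sqrt{-1}}{p}\Tr_{\bF_{q^r}/\bF_p}\chi(y)\Big)
=\sum_j(-1)^jb_j\,q^{rj/2}\]
for all sufficiently divisible $r$.
\end{enumerate}
\end{thm}

Now let $\bG$ be any finite group superscheme over $F$, with even part $G$. We
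define an affine $G$-scheme $X$ as the scheme of homomorphisms from a fixed Hopf
superalgebra to the group superalgebra of $\bG$ (Construction \ref{cons:X}). It
specializes to \eqref{eq:Xg} in height one, and over $\bar F$ to the set of
$p$-regular elements for a finite group. Let $\Omega_M$ (resp.~$\Omega_Q$) be the
$\Ql$-vector space with one line for each irreducible representation of
$\bG_{\bar F}$ of type M (resp.~Q) up to parity change. The absolute Galois group
$\Gamma$ permutes these lines by the Galois twist, with signs which record Wall's
discriminants (Definition \ref{defn:Omega}). Let $C$ be the curve $\eta^2=s^p-s$.
Write $H^1(C_{\bar F})_\psi$ for the eigenline of $s\mapsto s+1$ in its first
cohomology which belongs to a fixed primitive $p$th root of unity.

\begin{thm}[Theorem \ref{thm:coh}]\label{thmB}
For $\ell\nmid 2p|G|$ there are isomorphisms of $\Gamma$-modules
\[\bigoplus_iH^{2i}(X_{\bar F},\Ql(i))^{G(\bar F)}\cong\Omega_M,\qquad
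\bigoplus_iH^{2i+1}(X_{\bar F},\Ql(i))^{G(\bar F)}
\cong\Omega_Q\otimes H^1(C_{\bar F})_\psi.\]
\end{thm}

Cohomology with coefficients in $\Ql$ does not see Brauer classes, but $K$-theory
does. Write $\bE_V$ for the division superalgebra of endomorphisms of an
irreducible representation $V$ of $\bG$. Let $P$ be the coordinate ring of $C$,
with the square root of $s^p-s$ declared odd. We write $\sK$ for $K$-theory with
coefficients in a ring $\bZ[1/N,\zeta]$, and $\sK_\psi$ for an eigenspace of
$s\mapsto s+1$ (see Section \ref{sec:notation}).

\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:index}]\label{thmC}
\begin{enumerate}
\item Over any field $F$ of characteristic $p>2$, there is an isomorphism
\[\ch:\bigoplus_{V\in\Irr_\Pi\bG}\sK_\psi(\smod\bE_V^{\op}\otimes P)
\xrightarrow{\ \sim\ }\sK(X)^G\]
compatible with extensions of $F$. If $V\not\cong\Pi V$, the summand of $V$ is
$\sK(\Mod\bE_V^{\op})$.
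\item Suppose that $F$ is perfect and $G$ is infinitesimal. An irreducible
representation $V$ of $\bG_{\bar F}$ of type M has an $F$-form if and only if
$\ch(V)\in\sK_0(X_{\bar F})$ comes from $\sK_0(X)$.
\end{enumerate}
\end{thm}

The criterion in (2) also computes Schur indices. Applied to products, it tests the
whole Brauer--Wall class in both types (Remark \ref{rem:BW}). As a further
application we obtain a Glauberman type equality for each type separately
(Corollary \ref{cor:glauberman}).

The proof has two halves. A Koszul duality first replaces representations of $\bG$,
with coefficients in $P$, by modules over an ordinary noncommutative hypersurface
ring. The error terms are polynomial in $s$, so they vanish in $\sK_\psi$. Since the
polynomial $s^p-s$ is additive, the hypersurface ring is the convolution algebra of
an ordinary finite groupoid, and $X$ is a part of the inertia of this groupoid.
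Equivariant localization then finishes the argument.

\begin{rem}
Several ingredients have a history. The first half follows the pattern of the
relation between quadrics and Clifford algebras due to Swan \cite{Swan}, Kapranov
\cite{Kap}, and Buchweitz, Eisenbud and Herzog \cite{BEH}. The operator used there
is the one of Duflo and Serganova \cite{DS}. The localization statement,
Proposition \ref{prop:loc}, is a form of the theorem of Vezzosi and Vistoli
\cite{VV}, and we include a proof only because we need the explicit map. If
$\god=0$, our theorems reduce to that statement, and we claim no novelty for that
case. The scheme $X$ in the presence of odd elements, the groupoid, and the
correspondence between type Q and odd cohomology are, to our knowledge, new.

Deleting the linear term from \eqref{eq:Xg} gives, up to a sign, the cone in the
support theory of Drupieski and Kujawa \cite{DK}, who also describe it by
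homomorphisms from test supergroups. Theorem \ref{thmC} has the shape of Panin's
theorem on twisted flag varieties \cite{Pan}. For reductive Lie algebras, the sums
in Theorem \ref{thmA} are of the kind studied by Springer \cite{Spr}, and simple
modules are counted through Springer fibers for large $p$ in \cite{BMR}.
\end{rem}

\begin{rem}
Like Brauer's theorem, our results do not label individual representations or give
their dimensions. They say nothing about characteristic zero.
\end{rem}

\section{Notation}\label{sec:notation}

Throughout, $F$ is a field of characteristic $p>2$, $\bar F$ is an algebraic
closure, and $\Gamma=\Aut(\bar F/F)$. Schemes and test rings $R$ are ordinary, that
is, purely even. Tensor products and opposites of superalgebras follow the sign
rule. We write $\Mod$ for the category of finitely generated left modules, and
$\smod$ for that of finitely generated $\bZ/2\bZ$-graded left modules with even
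maps. The functor $\Pi$ reverses the grading.

Let $\bG$ be a finite group superscheme over $F$, $G$ its even part, and $\fg$ its
Lie superalgebra. Put $|G|=\dim_FF[G]$. The group (super)algebras are
$B=F[G]^\vee\subset A=F[\bG]^\vee$. The primitive elements of $A$ form $\fg$, and
$\gev\subset B$. Fix a basis $x_1,\dots,x_m$ of $\god$. The ordered square-free
monomials in the $x_i$ form a basis of $A$ as a left $B$-module
\cite[Section 3]{Mas}. If $\fg$ is a restricted Lie superalgebra, its restricted
enveloping superalgebra is the group superalgebra of a finite group superscheme,
said to be of height one. For $p=3$ we include $[x,[x,x]]=0$ for odd $x$ among the
axioms.

As in \cite{Hay}, $\Irr_\Pi\bG$ is the set of irreducible representations up to
isomorphism and parity change, and $V_F$ is the irreducible representation of $\bG$
lying under an irreducible representation $V$ of $\bG_{\bar F}$. For irreducible
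$V$, let $A_V$ be the image of the group superalgebra in the linear endomorphisms
of $V$. It is a simple superalgebra, graded Morita equivalent to $\bE_V^{\op}$.

Put $N=p|G|$. If $\bG$ is of height one, we allow $N=p$ instead. Let $\zeta$ be a
primitive $N$th root of unity in $\mathbb{C}$, and set
\[\Lambda=\bZ[1/N,\zeta],\qquad\zeta_p=\zeta^{N/p}.\]
In both cases $p|G|$ is a unit of $\Lambda$. For an exact category $\mathcal C$ put
$\sK_i(\mathcal C)=K_i(\mathcal C)\otimes\Lambda$ and
$\sK=\bigoplus_{i\geq0}\sK_i$. For a scheme or a stack we use its vector bundles.
If a group scheme or a groupoid acts on a scheme, a class is called invariant when
its two pullbacks to the scheme of arrows agree.

Many of our rings contain a central variable $s$ and have an automorphism
$s\mapsto s+1$. Twisting modules by it gives an operator $\tau$ with $\tau^p=1$.
We denote its $\zeta_p$-eigenspace in $\sK$ by $\sK_\psi$. Taking this eigenspace
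is exact.

We use Quillen's additivity, resolution, d\'evissage and localization theorems
\cite{Qui}, and the following three results.
\begin{enumerate}
\item[(K1)] Let $S$ be a left noetherian ring, possibly graded by an abelian group,
and let $s$ have degree zero. Extension of scalars from $S$ to $S[s]$ is an
isomorphism on the $K$-theory of finitely generated (graded) modules
(\cite[\S6]{Qui}, \cite{MS}). Hence $\tau$ acts trivially on the $K$-theory of
$S[s]$-modules, and $\sK_\psi$ vanishes.
\item[(K2)] A nilpotent closed immersion of affine $\bF_p$-schemes induces an
isomorphism on $K_*[1/p]$ \cite{Wei}.
\item[(K3)] Let $S$ be an affine scheme of finite type over $\bar F$, and
$\ell\nmid2p$ a prime. With $K(1)$-localization taken at $\ell$, there are
isomorphisms
\[\pi_{-j}(L_{K(1)}K(S))\otimes_{\bZ_\ell}\Ql\cong\bigoplus_iH^{2i+j}(S,\Ql(i)),\]
natural for all morphisms of schemes, including semilinear ones. This is Thomason's
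descent spectral sequence (\cite[Theorem 4.1]{Th85}, \cite[Theorem 11.5]{TT}),
which the Adams operations split rationally \cite{Sou}.
\end{enumerate}
Whenever $\ell$ occurs, we assume $\ell\nmid2N$ and fix an embedding
$\Lambda\subset\Ql$.

\section{The scheme of homomorphisms}

\subsection{Definition}

\begin{cons}\label{cons:X}
Let $D_N$ be the quotient of $\mathbf G_a\times\bZ/N\bZ$ by the subgroup of order
$p$ generated by $(1,-N/p)$. The function $w(y,j)=y^p-y$ is a homomorphism
$D_N\to\mathbf G_a$ with kernel $\bZ/N\bZ$. Adjoin to the Hopf algebra $F[D_N]$ an
odd primitive element $\theta$ which commutes with $F[D_N]$:
\[P_N=F[D_N][\theta]/(\theta^2-w).\]
This is a Hopf superalgebra, since $\theta^2$ and $w$ are primitive. Let $X(R)$ be
the set of homomorphisms of Hopf $R$-superalgebras $P_N\otimes R\to A\otimes R$.
The group scheme $G$ acts on $X$ by conjugation.
\end{cons}

Such a homomorphism sends the purely even coalgebra $R[D_N]$ into $B\otimes R$. A
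point of $X(R)$ is therefore a pair $(x,\rho)$, where $x\in\god\otimes R$ and
$\rho:R[D_N]\to B\otimes R$ is a Hopf algebra map whose image commutes with $x$
and which satisfies $\rho(w)=x^2$. We will see in Proposition \ref{prop:groupoid}
that $X$ is an affine scheme of finite type.

\begin{ex}
If $N=p$, then $D_N=\mathbf G_a$, and $\rho$ is given by one even primitive element
$y$. Hence $X=X_\fg$. We write
\[P=P_p=F[s,\theta]/(\theta^2-s^p+s).\]
\end{ex}

Let $O=F[\xi_1,\dots,\xi_m]$ be the ordinary polynomial ring on the basis dual to
the $x_i$, and put $Z=\Spec O$. Let $\cA=O\#B$ be the smash product. Its modules
are the $G$-equivariant $O$-modules. Put
\[W=\Big(\sum_{i=1}^m\xi_i\otimes x_i\Big)^2\in O\otimes\gev\subset O\otimes B.\]
As an element of $\cA$, it commutes with $B$ because it is $G$-invariant. It
commutes with $O$ because the vector field $x\mapsto[x^2,x]$ on $Z$ is zero. Thus
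$W$ is central in $\cA$, and its powers in $\cA$ and in $O\otimes B$ agree.

The ring $O^G$ is noetherian and $O\otimes\gev$ is finite over it. All the
$W^{p^i}$ lie in $O\otimes\gev$. We can therefore fix a monic $p$-polynomial
\[f(w)=w^{p^e}+\sum_{i<e}c_iw^{p^i}\quad(c_i\in O^G)
\qquad\text{with}\qquad f(W)=0.\]

\begin{prop}\label{prop:smooth}
The scheme $X_\fg$ is smooth.
\end{prop}

\begin{proof}
Consider the vector group over $Z$ spanned by $w,w^p,\dots,w^{p^{e-1}}$ in
$O[w]/(f)$. Its endomorphism $z\mapsto z^p-z$ has differential $-1$, so it is
\'etale and surjective. Over an \'etale cover of $Z$ there is thus a linear
combination $y_0$ of the $W^{p^i}$ with $y_0^p-y_0=W$. Everything which commutes
with $x$ commutes with $y_0$. Hence $t=y-y_0$ identifies $X_\fg$, \'etale locally
over $Z$, with
\[\{(x,t):~t^{[p]}=t,\ [t,x]=0\}.\]
This is a vector bundle over $\{t:t^{[p]}=t\}$, being the image of the idempotent
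$1-(\operatorname{ad}t)^{p-1}$. The base is smooth by the lifting criterion.
Indeed, if $z=t^p-t$ vanishes modulo a square zero ideal, then $z^p=0$, so $t^p$ is
an exact solution congruent to $t$.
\end{proof}

\subsection{A finite groupoid}

The link between $\bG$ and $X$ is the ordinary ring
\[\cH=\cA[s]/(W+s^p-s).\]

\begin{cons}\label{cons:groupoid}
Let $J_1$ and $J$ be the finite locally free commutative group schemes over $O^G$
with group algebras $O^G[w]/(f(w))$ and $O^G[s]/(f(s^p-s))$, where $w$ and $s$ are
primitive. The map $w\mapsto s^p-s$ gives an exact sequence
\[1\to J_1\xrightarrow{\ \iota\ }J\to\mu_p\to1,\]
Cartier dual to a restriction of the Artin--Schreier sequence. The map $w\mapsto W$
gives a homomorphism $\omega:J_{1,Z}\to G_Z$. For $x\in Z(R)$, the image of
$\omega_x$ lies in the stabilizer $G_x$, and $\omega_{gx}=g\omega_xg^{-1}$.

Let $G\times J$ act on $Z$ over $O^G$, with $J$ acting trivially. Then
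$(\omega,\iota)$ embeds $J_{1,Z}$ as a finite locally free subgroup of the inertia
of this action, stable under conjugation. The quotient
\[\cR=(G\times J_Z)/J_{1,Z}\rightrightarrows Z\]
is a finite locally free groupoid of rank $p|G|$. It has a homomorphism to $\mu_p$
with kernel $G\times Z$. Put $\cY=[Z/\cR]$, and let $\cL$ be the line bundle on
$\cY$ given by the standard character of $\mu_p$.
\end{cons}

Let $I$ be the scheme of pairs $(x,\varphi)$, where $x$ is a point of $Z$ and
$\varphi$ is a homomorphism from $\mu_N$ to its stabilizer $(G_x\times J)/J_1$ in
$\cR$. It is affine of finite type, because $\mu_N$ is finite and free. The
composite $\mu_N\to\mu_p$ is $z\mapsto z^{aN/p}$ for a locally constant
$a\in\bZ/p\bZ$, and accordingly $I=\coprod_aI_a$.

\begin{prop}\label{prop:groupoid}
\begin{enumerate}
\item Diagonalizable subgroups of geometric stabilizers of $\cR$ are killed by $N$.
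\item Coherent sheaves on $\cY$ are the finitely generated $\cH$-modules, and
$\tau$ is the tensor product with $\cL$.
\item There is a $G$-equivariant isomorphism $X\cong I_1$, and
$\sK(I_1)^\cR=\sK(X)^G$.
\end{enumerate}
\end{prop}

\begin{proof}
The order of a stabilizer divides $p|G|$. If $\bG$ is of height one, the stabilizer
is a quotient of the height one group scheme $G_x\times J$. This proves (1).

A $(G\times J)$-equivariant sheaf on $Z$ is an $\cA[s]$-module killed by
$f(s^p-s)$. The generator $w$ for the embedded $J_1$ acts on it by $W+s^p-s$. If
this operator is zero, the condition $f(s^p-s)=0$ follows from $f(W)=0$. The sheaf
$\cL$ is $O$ with $s=1$, and $s$ is primitive. This proves (2).

For (3), put $\tilde J=J\times_{\mu_p}\mu_N$, using $z\mapsto z^{N/p}$. It is an
extension of $\mu_N$ by $J_1$. Fix $x\in Z(R)$. A homomorphism
$\rho:\tilde J\to G_x$ with $\rho|_{J_1}=\omega_x$ gives
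$\tilde J\to G_x\times J$. Dividing by $J_1$, we get a point $(x,\varphi)$ of
$I_1$. Conversely, pull back the extension $G_x\times J$ of the stabilizer along such
a $\varphi$. The resulting extension of $\mu_N$ by $J_1$ maps isomorphically onto
$\tilde J$, and its projection to $G_x$ is a homomorphism $\rho$ as above. These
constructions are mutually inverse.

By Cartier duality, the group algebra of $\tilde J$ over $R$ is $R[D_N]/(f(w))$.
Since $f(x^2)=0$, the homomorphisms $\rho$ are the Hopf algebra maps
$R[D_N]\to B\otimes R$ with $w\mapsto x^2$ whose image commutes with $x$. Thus
$I_1\cong X$. Finally $G\times Z\subset\cR$ is a nilpotent closed immersion, since
$\mu_p$ is infinitesimal. The equality of invariants follows from (K2).
\end{proof}

\begin{cons}\label{cons:br}
The pullback to $I$ of a vector bundle $\cE$ on $\cY$ is the sum of its weight
bundles $\cE_j$ ($j\in\bZ/N\bZ$) for $\varphi$. These are exact functors of $\cE$,
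so we obtain a map
\[\br=\sum_j\zeta^j[(-)_j]:\sK(\cY)\to\sK(I)^\cR.\]
Over $X$ it does not depend on $f$. Indeed, at $(x,\rho)$ the algebra $R[D_N]$ acts
on $\cE$ through its coproduct, the map $\rho$, and the restriction
$R[D_N]\to R[s]$ to $\mathbf G_a$. The element $w$ acts by zero, and the resulting
decomposition over $\ker w=\bZ/N\bZ$ is $\bigoplus_j\cE_j$. For $N=p$, the bundle
$\cE_j$ is the $j$-eigenbundle of $y+s$.
\end{cons}

\section{Computation of $\sK(X)^G$}

\subsection{Removal of the odd variables}

Put $\tilde A=A\otimes P$ and $\tilde B=B[s]$. Define
\[\cF=\cA[s,\delta]/(\delta^2-W-s^p+s),\]
where $\cA[s]$ is even and $\delta$ is odd and commutes with $\cA[s]$. For an
$\tilde A$-supermodule $M$, let $\Phi(M)$ be $O\otimes M$ with the diagonal action
of $G$, the given action of $s$, and
\[\delta=\sum_{i=1}^m\xi_i\otimes x_i+1\otimes\theta.\]
This is an $\cF$-supermodule, because $\theta$ anticommutes with the $x_i$. An
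$\cH$-module is the same as a purely even $\cF$-supermodule.

\begin{thm}\label{thm:koszul}
The exact functors
$\smod\tilde A\xrightarrow{\Phi}\smod\cF\leftarrow\Mod\cH$
induce isomorphisms on $\sK_\psi$.
\end{thm}

\begin{lem}\label{lem:cover}
Let $S$ be a left noetherian $\bF_p$-algebra and $c\in S$ a central element. Put
$S'=S[s,\delta]/(\delta^2-c-s^p+s)$ with $\delta$ odd. The inclusion of the purely
even supermodules induces
\[\sK_\psi(\Mod S[s]/(c+s^p-s))\cong\sK_\psi(\smod S'),\]
and $\Pi$ acts on this group by $-1$.
\end{lem}

\begin{proof}
The purely even supermodules form the kernel of the exact functor
$L\mapsto L_{\bar1}$ to $\Mod S[s]$. This functor has a fully faithful left adjoint,
so it is a Serre quotient. Localization and (K1) give the isomorphism. There is a
natural exact sequence
\[0\to\Pi L\to S'\otimes_{S[s]}L\to L\to0,\]
whose first map is $l\mapsto(-1)^{|l|}(\delta\otimes l-1\otimes\delta l)$. The
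middle functor factors through $\smod S[s]$ compatibly with $\tau$, so it is zero
on $\sK_\psi$. Additivity gives $1+\Pi=0$.
\end{proof}

To study $\Phi$ we homogenize. Put $x_0=\theta$, $\tilde O=O[\xi_0]$, and
\[d=\sum_{i=0}^m\xi_i\otimes x_i,\qquad
\tilde W=d^2=W+(s^p-s)\xi_0^2,\qquad
\tilde\cF=\cA[s,\xi_0,\delta]/(\delta^2-\tilde W).\]
Besides its parity, $\tilde\cF$ has a $\bZ$-grading with $\tilde B$ in degree $0$
and $\xi_i,\delta$ in degree $1$. Let $\cM$ be the exact category of finitely
generated $\bZ$-graded $\tilde\cF$-supermodules which are free over $\tilde O$. We
have an exact functor
\[\tilde\Phi:\smod\tilde A\to\cM,\qquad
\tilde\Phi(M)=(\tilde O\otimes M,\ \delta=d),\]
with $M$ in degree zero. Setting $\xi_0=1$ turns $\tilde\Phi$ into $\Phi$.

\begin{lem}\label{lem:dehom}
Setting $\xi_0=1$ induces $\sK_\psi(\cM)\cong\sK_\psi(\smod\cF)$.
\end{lem}

\begin{proof}
The ring $\tilde\cF$ is noetherian and free over $\tilde O$. By the syzygy theorem
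and the resolution theorem, $\cM$ has the same $K$-theory as the category of all
finitely generated graded $\tilde\cF$-supermodules. The quotient of the latter by
the $\xi_0$-power torsion modules is $\smod\cF$. By d\'evissage, the torsion
modules have the $K$-theory of graded supermodules over
\[\tilde\cF/(\xi_0)=\big(\cA[\delta]/(\delta^2-W)\big)[s].\]
Its $\sK_\psi$ vanishes by (K1).
\end{proof}

For $L\in\cM$ put $\bar L=L/(\xi_0,\dots,\xi_m)L$. With the differential $\delta$,
it is a bounded complex of $\tilde B$-supermodules. Call $L$ \emph{acyclic} if
$\bar L$ is exact. Let $\cM_{[a,b]}$ be the subcategory on which $\bar L$ lies in
the degrees $a,\dots,b$. Then $\sK(\cM)$ is the colimit of the groups
$\sK(\cM_{[a,b]})$. Shifts and cones are defined as for complexes:
$L[1]_j=\Pi L_{j+1}$, with $\delta$ replaced by $-\delta$.

\begin{lem}\label{lem:acyclic}
Every class in $\sK(\cM)$ which comes from the subcategory of acyclic objects is
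fixed by $\tau$.
\end{lem}

\begin{proof}
Let $L\in\cM_{[a,b]}$ be acyclic. Then $L_a=\bar L_a$, and
$\delta:\bar L_a\to\bar L_{a+1}$ is injective. The natural map
$\tilde\cF\otimes_{\tilde B}L_a\to L$ is therefore injective modulo the $\xi_i$.
Hence it is injective with $\tilde O$-free cokernel. The cokernel is acyclic, lies
in $\cM_{[a+1,b]}$, and is exact in $L$. By additivity and induction on $b-a$, every
class in question is a sum of images of classes in $\sK(\smod\tilde B)$ under
degree shifts of $\tilde\cF\otimes_{\tilde B}-$. These functors commute with
$\tau$, so (K1) applies.
\end{proof}

\begin{cons}
For $L\in\cM$ let $\Psi^j(L)=\Hom_{\tilde B}(\tilde A,\Pi^jL_j)$, the space of all
left $\tilde B$-linear maps, graded by parity. It is a finitely generated
$\tilde A$-supermodule for $(c\phi)(c')=\phi(c'c)$, and it is exact in $L$. Define
$\partial:\Psi^j(L)\to\Psi^{j+1}(L)$ by
\[(\partial\phi)(c)=\delta\phi(c)-(-1)^j\sum_{i=0}^m\xi_i\phi(x_ic).\]
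The function $\partial\phi$ is $\tilde B$-linear because $d$ is $G$-invariant. The
map $\partial$ is even and $\tilde A$-linear. Moreover
\[(\partial^2\phi)(c)=\tilde W\phi(c)-\sum_{i,k}\xi_i\xi_k\phi(x_kx_ic)=0,\]
since $\sum\xi_i\xi_k\otimes x_kx_i=\tilde W\in\tilde O\otimes\tilde B$.
\end{cons}

\begin{lem}\label{lem:qis}
The map $\Psi^\bullet(L)\to\bar L$, $\phi\mapsto\overline{\phi(1)}$, is a
quasi-isomorphism.
\end{lem}

\begin{proof}
It is clearly a chain map. The ordered monomials $x_S$, for
$S\subset\{0,\dots,m\}$, form a left $\tilde B$-basis of $\tilde A$. Modulo
$\sum_{|S'|<|S|}\tilde Bx_{S'}$, the product $x_ix_S$ equals $\pm x_{S\cup\{i\}}$
if $i\notin S$, and $0$ if $i\in S$.

Let $L^{\leq u}$ be the $\tilde O$-submodule generated by the elements of degree at
most $u$. It is stable under $\tilde B$. We have
$\delta L^{\leq u}\subset L^{\leq u+1}$ and
$L^{\leq u}/L^{\leq u-1}=\tilde O\otimes\bar L_u$. Put
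\[\Fil_r\Psi^j=\{\phi:~\phi(x_S)\in L^{\leq r+2j+2|S|}\text{ for all }S\}.\]
Put $\Fil_r\bar L_j=\bar L_j$ for $r\geq-j$, and $\Fil_r\bar L_j=0$ otherwise.
These filtrations are finite in each degree $j$. They are respected by the
differentials and by our map.

On the associated graded complexes, $\delta$ and the lower terms of $x_ix_S$
contribute zero. What remains of $\Psi^\bullet(L)$ is, up to signs, the tensor
product of $\bar L$ with the Koszul complex of $\xi_0,\dots,\xi_m$ over $\tilde O$.
Our map becomes its augmentation, which is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
By Lemmas \ref{lem:cover} and \ref{lem:dehom}, it suffices to show that
$\tilde\Phi_*$ is bijective on $\sK_\psi$. Take $a\leq0\leq b$. For
$L\in\cM_{[a,b]}$, the complex $\Psi^\bullet(L)$ has no cohomology above degree $b$
by Lemma \ref{lem:qis}. Hence it is quasi-isomorphic to its truncation
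\[\Psi_b^\bullet(L)=\big(\Psi^a(L)\to\cdots\to\Psi^{b-1}(L)\to
\ker(\partial|_{\Psi^b(L)})\big).\]
All terms are exact functors on $\cM_{[a,b]}$; for the last term this follows from
the vanishing of $H^{b+1}$. Put
\[\Psi_*=\sum_j(-1)^j[\Psi_b^j]:\sK(\cM_{[a,b]})\to\sK(\smod\tilde A).\]

If $L=\tilde\Phi(M)$, then $\bar L=M$. The natural map $M\to\Psi^0(L)$ sending $v$
to $c\mapsto cv$ lands in the cycles and splits the map of Lemma \ref{lem:qis}.
Thus $0\to M\to\Psi_b^\bullet(L)\to0$ is exact, and additivity gives
$\Psi_*\tilde\Phi_*=1$. As $a$ and $b$ are arbitrary, $\tilde\Phi_*$ is injective.

For surjectivity, define for $L\in\cM_{[a,b]}$ an object of $\cM$ by
\[L'=\bigoplus_j\tilde\Phi(\Psi_b^j(L))[-j],\qquad
\delta=(-1)^jd+\partial\ \text{ on the $j$th summand}.\]
The map $\varepsilon:L'\to L$, $o\otimes\phi\mapsto o\phi(1)$, is a morphism,
because
\[(\partial\phi)(1)+(-1)^j\sum_i\xi_i\phi(x_i)=\delta\phi(1).\]
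Its cone is acyclic by Lemma \ref{lem:qis}, and it is exact in $L$.

We now compute modulo the classes which come from acyclic objects. The cone of an
identity map is acyclic, so $[1]\equiv-1$ by additivity. The cone of $\varepsilon$
then shows that $L\mapsto L$ and $L\mapsto L'$ induce the same map. The filtration
of $L'$ by $j$ shows that the latter map is $\tilde\Phi_*\Psi_*$. By Lemma
\ref{lem:acyclic}, every $\beta\in\sK(\cM)$ is therefore of the form
$\tilde\Phi_*\alpha+\gamma$ with $\tau\gamma=\gamma$. Project this equality to
$\sK_\psi$.
\end{proof}

\subsection{Localization}

\begin{prop}[cf.~\cite{VV}]\label{prop:loc}
The map $\br:\sK(\cY)\to\sK(I)^\cR$ is an isomorphism.
\end{prop}

\begin{proof}
We use the equivariant $K$-theory of \cite{Th87}. On the smooth schemes below,
equivariant vector bundles and equivariant coherent sheaves have the same
$K$-theory.

\emph{Step 1.} Let $\cV$ be the direct image of the structure sheaf under
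$Z\to\cY$. It is a vector bundle of rank $n=p|G|$ on which the stabilizers act
faithfully. Its frame bundle $Y$ is thus the quotient of a smooth affine scheme by a
finite locally free equivalence relation. Hence $Y$ is smooth and affine, and
$\cY=[Y/H]$ with $H=\GL_n$.

Let $T\subset H$ be the diagonal torus. For $t:\mu_N\to T$, let $H_t$ be its
centralizer and $Y^t$ its fixed point scheme, which is smooth. By choosing frames
adapted to the weight decomposition of $\cV$, we get
\[[I/\cR]=\coprod_t[Y^t/H_t],\]
where $t$ runs through representatives modulo permutations. Let $I(t)\subset I$ be
the part corresponding to $t$.

For $H'\in\{T,H_t,H\}$, let $\sR_{H'}$ be the representation ring tensored with
$\Lambda$. Let $\mathfrak m_t$ be the kernel of the map $\sR_T\to\Lambda$ sending a
character $\lambda$ to $\zeta^{\lambda\circ t}$. Differences of distinct powers of
$\zeta$ are units. Therefore the ideals $\mathfrak m_t\cap\sR_{H'}$ are comaximal
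for distinct orbits of the Weyl group of $H'$. A module killed by a product of these
ideals is the direct sum of its primary parts, which we indicate by subscripts $t$.

\emph{Step 2.} By the generic slice theorem \cite[Proposition 4.10]{Th86}, every
$T$-stable subscheme $U\subset Y$ has a finite stratification with strata
$T/D\times U'$, where $T$ acts trivially on $U'$. The groups $D$ are killed by $N$
by Proposition \ref{prop:groupoid} (1). The equivariant $K$-theory of coherent
sheaves on such a stratum is killed by $\ker(\sR_T\to\sR_D)$. This ideal is the
product of the $\mathfrak m_t$ over all $t:\mu_N\to D$. Hence $\sK^T(Y)$ and
$\sK^T(Y^t)$ are sums of their primary parts, and $\sK^T(Y\setminus Y^t)_t=0$. The
direct image $i_*:\sK^T(Y^t)_t\to\sK^T(Y)_t$ is therefore bijective.

By the self-intersection formula (see \cite{VV2}), $i^*i_*$ is multiplication by
$\lambda_{-1}$ of the conormal bundle. On sufficiently small strata this class is a
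product of factors $1-e^\lambda$ with $\lambda\circ t\neq0$, and these are units
modulo $\mathfrak m_t$. By the five lemma, $i^*i_*$ is bijective on the $t$-part.
So $i^*:\sK^T(Y)_t\to\sK^T(Y^t)_t$ is bijective.

\emph{Step 3.} For $H'=H$ or $H_t$, the ring $\sR_T$ is finite free over
$\sR_{H'}$. The projective bundle theorem and homotopy invariance give
$\sK^T=\sR_T\otimes_{\sR_{H'}}\sK^{H'}$. In particular, $\sK^H(Y)$ and
$\sK^{H_t}(Y^t)$ are also sums of their primary parts.

The completions of $\sR_H$ and $\sR_{H_t}$ at $t$ coincide. This is Hensel's lemma
for the coprime factors $(z-\zeta^j)^{n_j}$ of the characteristic polynomial of $t$.
The completion of $\sR_T$ at $t$ is finite free of positive rank over them. After
this faithfully flat extension, the map
\begin{equation}\label{eq:res}
\sK^H(Y)_t\to\sK^{H_t}(Y^t)_t
\end{equation}
given by restriction and projection becomes the bijection of Step 2. Hence
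\eqref{eq:res} is bijective.

\emph{Step 4.} The image of $t$ is central in $H_t$ and acts trivially on $Y^t$.
Multiplying the part of weight $j$ by $\zeta^j$ therefore defines an automorphism
$\vartheta$ of $\sK^{H_t}(Y^t)$. It carries the $t$-part onto the $1$-part, that
is, the primary part of the augmentation ideal.

The map $g:I(t)\to[Y^t/H_t]$ is a base change of $Z\to\cY$, so $g_*g^*$ is
multiplication by $[\cV]$. This is invertible on the $1$-part, as
$n\in\Lambda^\times$. Classes of rank zero in $K_0$ of a noetherian affine scheme
are nilpotent. Hence $g^*$ kills the other primary parts, and $g_*$ takes values in
the $1$-part. If $\alpha\in\sK(I(t))$ is invariant, flat base change gives
$g^*g_*\alpha=g^*[\cV]\cdot\alpha$, and so $\alpha=g^*([\cV]^{-1}g_*\alpha)$. Thus
$g^*$ maps the $1$-part isomorphically onto $\sK(I(t))^\cR$.

The $I(t)$-component of $\br$ is the restriction to $Y^t$ followed by
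$g^*\vartheta$. By the above, it is bijective on $\sK^H(Y)_t$ and zero on the other
primary parts. Take the sum over $t$.
\end{proof}

\subsection{Division superalgebras}

\begin{thm}\label{thm:main}
There is an isomorphism
\[\ch:\bigoplus_{V\in\Irr_\Pi\bG}\sK_\psi(\smod\bE_V^{\op}\otimes P)
\cong\sK_\psi(\smod A\otimes P)\xrightarrow{\ \sim\ }\sK(X)^G,\]
natural for extensions of $F$ and for isomorphisms of pairs $(F,\bG)$. Moreover:
\begin{enumerate}
\item If $V\not\cong\Pi V$, the summand of $V$ is $\sK(\Mod\bE_V^{\op})$.
\item Suppose that $\bE_V$ contains an odd element $u$ which commutes with all its
elements, with $u^2=a\neq0$. Then the summand of $V$ is
\[\sK_\psi\big(\Mod(\bE_V)_{\bar0}^{\op}[s,\eta]/(\eta^2-a(s^p-s))\big).\]
\end{enumerate}
\end{thm}

\begin{proof}
The map $A\otimes P\to\prod_VA_V\otimes P$ is surjective with nilpotent kernel.
D\'evissage and graded Morita equivalence give the first isomorphism. By Theorem
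\ref{thm:koszul} and Proposition \ref{prop:groupoid} (2), the group
$\sK_\psi(\smod A\otimes P)$ is the $\zeta_p$-eigenspace of multiplication by
$[\cL]$ on $\sK(\cY)$. Under $\br$, this multiplication becomes the scalar
$\zeta_p^a$ on $I_a$. By Propositions \ref{prop:loc} and \ref{prop:groupoid} (3),
the eigenspace is $\sK(I_1)^\cR=\sK(X)^G$. Naturality holds because $\Phi$ and the
functors of Construction \ref{cons:br} involve no choices.

In case (1), $\bE_V$ is purely even. Apply Lemma \ref{lem:cover} with $c=0$. The
ring $\bE_V^{\op}[s]/(s^p-s)$ is a product of $p$ copies of $\bE_V^{\op}$, which
$\tau$ permutes cyclically. In case (2), $\bE_V^{\op}\otimes P$ has an odd unit, so
its supermodules are the modules over its even part. The latter is generated over
$(\bE_V)_{\bar0}^{\op}[s]$ by $\eta=u\otimes\theta$. We have $u^2=-a$ in
$\bE_V^{\op}$, and hence $\eta^2=a(s^p-s)$.
\end{proof}

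Let $V$ be an irreducible representation of $\bG_{\bar F}$ of type M. Let $s$ and
$\theta$ act on it by zero, project its class to $\sK_\psi$, and call the image
$\ch(V)\in\sK_0(X_{\bar F})$. By (1) and Lemma \ref{lem:cover}, it is a
$\Lambda$-basis of the summand of $V$ in degree zero, and $\ch(\Pi V)=-\ch(V)$.

\begin{cor}\label{cor:index}
Assume that $F$ is perfect and $G$ is infinitesimal. Let $V$ be as above, and let
$r\geq1$. Then $r\ch(V)$ comes from $\sK_0(X)$ if and only if ${}^\sigma V\cong V$
for all $\sigma\in\Gamma$ and the Schur index of $\bE_{V_F}$ divides $r$. In
particular, $V$ has an $F$-form if and only if $\ch(V)$ comes from $\sK_0(X)$.
\end{cor}

\begin{proof}
Here $N$ is a power of $p$, and $\sK(X)^G=\sK(X)$ by (K2). If $r\ch(V)$ comes from
$X$, it is fixed by $\Gamma$, which forces ${}^\sigma V\cong V$ for all $\sigma$.
Assume this condition. Then $V_F\otimes\bar F\cong V^k$, and $\bE_{V_F}$ is a
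purely even central division algebra of index $k$. The integer $k$ is prime to $p$,
since $F$ is perfect. In degree zero, base change maps the summand of $V_F$ onto
$k\Lambda\ch(V)$. It maps the other summands into those different from that of $V$.
It remains to note that $k\Lambda\cap\bZ=k\bZ$.
\end{proof}

\begin{rem}\label{rem:BW}
Keep these hypotheses on $F$ and $G$. Let $V$ be any irreducible representation of
$\bG$ with $\bE_V$ central, and let $S$ be a central simple superalgebra. Viewed as
a restricted Lie superalgebra, $S$ defines a group superscheme $\bG_S$ of height
one. Then $A_V\otimes S$ is a central simple quotient of the group superalgebra of
$\bG\times\bG_S$, of class $[\bE_V]^{-1}[S]$. Hence $[\bE_V]=[S]$ in $\BW(F)$ if
and only if the corresponding irreducible representation over $\bar F$ is of type M
and has an $F$-form. Corollary \ref{cor:index} decides the last condition.
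\end{rem}

\section{Types and Galois twists}

\begin{defn}\label{defn:Omega}
Let $V$ be an irreducible representation of $\bG_{\bar F}$. If $V$ is of type M, an
\emph{orientation} is an even $u\in A_V$ with $u^2=1$ and $uau^{-1}=(-1)^{|a|}a$
for all homogeneous $a$. If $V$ is of type Q, it is an odd $u\in A_V$ with $u^2=-1$
which commutes with all of $A_V$. In either case there are exactly two orientations
$\pm u$, and they depend only on the class of $V$ in $\Irr_\Pi\bG_{\bar F}$.

Let $\Omega_M$ (resp.~$\Omega_Q$) be the $\Ql$-vector space spanned by the oriented
classes $[V,u]$ of type M (resp.~Q), subject to $[V,-u]=-[V,u]$. The groups
$\Gamma$ and $\Aut(\bG_{\bar F})$ act by transport of structure.
\end{defn}

Suppose that $F$ is perfect and that $\Gamma$ fixes the class of $V$. Let
$a\in F^\times/(F^\times)^2$ be Wall's invariant of $\bE_{V_F}$. By its definition,
the orientations lie in $a^{-1/2}A_{V_F}$. So $\Gamma$ acts on the line of $V$
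through the quadratic character of $a$.

The curve $C$ has genus $(p-1)/2$ and one point at infinity, so
$\dim H^1(C_{\bar F},\Ql)=p-1$. Its quotients by $s\mapsto s+1$ and by
$\eta\mapsto-\eta$ are affine lines, and traces of automorphisms on $H^1$ are
integers. Hence $\eta\mapsto-\eta$ acts by $-1$, and the $\zeta_p$-eigenspace
$H^1(C_{\bar F})_\psi$ of $\tau$ is a line.

\begin{thm}\label{thm:coh}
There are isomorphisms
\[\Omega_M\cong\bigoplus_iH^{2i}(X_{\bar F},\Ql(i))^{G(\bar F)},\qquad
\Omega_Q\otimes H^1(C_{\bar F})_\psi\cong
\bigoplus_iH^{2i+1}(X_{\bar F},\Ql(i))^{G(\bar F)},\]
equivariant for $\Gamma$ and for $\Aut(\bG_{\bar F})$.
\end{thm}

\begin{proof}
We work over $\bar F$. By (K2), the $G$-invariant classes are those fixed by the
finite group $G(\bar F)$, whose order is a unit of $\Lambda$.

Each group in the proof of Theorem \ref{thm:main} is the homotopy of a spectrum. To
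obtain it, invert $N$ in a $K$-theory spectrum, tensor with the finite free module
$\bZ[\zeta]$, and split an idempotent built from $\tau$ or from $G(\bar F)$. The
d\'evissage map, the two maps of Theorem \ref{thm:koszul}, the comparison of vector
bundles with coherent sheaves on $\cY$, and $\br$ are $\Lambda$-linear combinations
of exact functors. They are therefore maps of spectra, and we have shown that they
are equivalences on the relevant summands. So they remain isomorphisms for the
theory
\[h^j=\pi_{-j}(L_{K(1)}K(-))\otimes_{\bZ_\ell}\Ql.\]
By (K3), we get an equivariant isomorphism
\[\bigoplus_Vh^j_\psi(\smod A_V\otimes P)\cong
\bigoplus_iH^{2i+j}(X_{\bar F},\Ql(i))^{G(\bar F)}\qquad(j=0,1).\]

Let $V$ be of type M. An orientation $u$ singles out the one of $V$ and $\Pi V$ on
which $u$ is the grading operator. Tensoring with it is an equivalence
$\smod P\simeq\smod A_V\otimes P$. By Lemma \ref{lem:cover} and (K3), the group
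$h^j_\psi(\smod P)$ is $\Ql$ for $j=0$ and zero for $j=1$. Reversing $u$ composes
the equivalence with $\Pi$, which acts by $-1$.

Let $V$ be of type Q. Then $A_V$ is a matrix algebra over $\bar F[u]$, and
$\eta=u\otimes\theta$ satisfies $\eta^2=s^p-s$. Thus an orientation identifies
$\smod A_V\otimes P$ with the category of coherent sheaves on $C_{\bar F}$. By
(K3), its $h^j_\psi$ is zero for $j=0$ and $H^1(C_{\bar F})_\psi$ for $j=1$.
Reversing $u$ replaces $\eta$ by $-\eta$, which acts by $-1$.

These equivalences are determined up to isomorphism by $(A_V,u)$. They are therefore
compatible with transport of structure, and the theorem follows.
\end{proof}

\begin{ex}
Let $F=\bar F$, and let a finite group $\Sigma$ act on a nondegenerate quadratic
space $(E,\mathsf q)$. Let $\mathbb H$ be of height one with Lie superalgebra
$Fc\oplus E$, where $c$ is central, $c^{[p]}=c$, and $x^2=\mathsf q(x)c$. Put
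$\bG=\Sigma\ltimes\mathbb H$. Then $A$ is the product over $a\in\bF_p$ of the
crossed products $\Sigma\ltimes\mathrm{Cl}(E,a\mathsf q)$. Up to nilpotents,
\[X=\coprod_{g\ p\text{-regular}}
\{(x,y)\in E^g\times\mathbb A^1:~y^p-y=\mathsf q(x)\}.\]
The cohomology of the $g$th piece consists of the constants and of $p-1$ lines in
degree $\dim E^g$. By the K\"unneth formula, the orthogonal group of $E^g$ acts on
these lines by the determinant. The constants account for the factor $a=0$, and the
other $p-1$ factors are isomorphic to each other.

Hence the simple supermodules of $\Sigma\ltimes\mathrm{Cl}(E,\mathsf q)$ are
counted by the $p$-regular classes whose centralizer acts on $E^g$ with determinant
one, and the parity of $\dim E^g$ separates the two types. For the permutation
representation of $\mathfrak S_n$, we find the partitions of $n$ into distinct parts
prime to $p$, sorted by the parity of their length. The simple supermodules
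themselves are classified in this case in \cite{BK}.
\end{ex}

\section{The case of restricted Lie superalgebras}

\subsection{Arbitrary $p$-characters}

Let $\fg$ be a finite dimensional restricted Lie superalgebra over $F$, let
$\chi\in\gev^\vee$, and take $N=p$. Recall that $U_\chi(\fg)$ is the quotient of
$U(\fg)$ by the relations $y^p-y^{[p]}=\chi(y)^p$ for $y\in\gev$. Consider the
$\bF_p$-torsor
\[\hat X=\{(x,y,z):~(x,y)\in X_\fg,\ z^p-z=-\chi(y)\}\to X_\fg.\]
The sheaf $\cL_\chi$ is the summand of the direct image of $\Ql$ on which pullback
by $z\mapsto z+1$ acts as $\zeta_p$. Define $\Omega_M(\fg,\chi)$ and
$\Omega_Q(\fg,\chi)$ from the simple $U_\chi(\fg)\otimes\bar F$-supermodules as in
Definition \ref{defn:Omega}.

\begin{thm}\label{thm:lie}
There are isomorphisms
\begin{align*}
\Omega_M(\fg,\chi)&\cong\bigoplus_iH^{2i}(X_{\fg,\bar F},\cL_\chi(i)),\\
\Omega_Q(\fg,\chi)\otimes H^1(C_{\bar F})_\psi
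&\cong\bigoplus_iH^{2i+1}(X_{\fg,\bar F},\cL_\chi(i)),
\end{align*}
equivariant for $\Gamma$ and for the automorphisms of $(\fg,\chi)$.
\end{thm}

\begin{proof}
Let $\hat\fg=\fg\oplus Fc$ with $c$ even and central. Give it the $p$-map which
sends $c$ to $c$, and $y\in\gev$ to $y^{[p]}+\chi(y)^pc$. Its restricted enveloping
superalgebra is $\prod_{a\in\bF_p}U_{a\chi}(\fg)$, where $c=a$ on the $a$th factor.
A pair $(x,y+bc)$ lies in $X_{\hat\fg}$ if and only if $(x,y)\in X_\fg$ and
$b^p-b+\chi(y)^p=0$. Thus $z=b+\chi(y)$ identifies $X_{\hat\fg}$ with $\hat X$.

All the module categories in Theorem \ref{thm:koszul} for $\hat\fg$ decompose
according to the value $a$ of $c$. On the $a$th part, $\cE_j$ is the
$j$-eigenbundle of $y+ab+s$ (Construction \ref{cons:br}). Its pullback under
$b\mapsto b+1$ is $\cE_{j-a}$. Hence $\ch$ sends the $a$th part into the
$\zeta_p^a$-eigenspace of this pullback. Apply Theorem \ref{thm:coh} to $\hat\fg$
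and take $a=1$.
\end{proof}

\begin{cor}\label{cor:sum}
Let $F=\bF_q$. Every eigenvalue of the geometric Frobenius on
$H^j(X_{\fg,\bar F},\cL_\chi)$ is $q^{j/2}$ times a root of unity, and Theorem
\ref{thmA} (2) holds.
\end{cor}

\begin{proof}
Frobenius acts with finite order on $\Omega_M(\fg,\chi)$ and $\Omega_Q(\fg,\chi)$.
On $H^1(C_{\bar F})_\psi$ it acts by a quadratic Gauss sum up to sign, whose square
is $\pm q$. This gives the first assertion. Since $X_\fg$ is smooth, Poincar\'e
duality gives the same assertion for $H^j_c(X_{\fg,\bar F},\cL_\chi^\vee)$, and it
preserves the parity of degrees. Let $b_j$ be the dimension of this group. For a
suitable choice of $\zeta_p$, the trace function of $\cL_\chi^\vee$ is the summand
in Theorem \ref{thmA} (2). Now apply the Grothendieck trace formula.
\end{proof}

\begin{cor}\label{cor:glauberman}
Let $F=\bar F$. Let $\sigma$ be an automorphism of the restricted Lie superalgebra
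$\fg$ which fixes $\chi$ and has finite order prime to $2p$. Up to parity change,
$U_\chi(\fg)$ has exactly $n_M(\fg^\sigma,\chi)$ simple supermodules of type M, and
$n_Q(\fg^\sigma,\chi)$ of type Q, which are stable under $\sigma$.
\end{cor}

\begin{proof}
Denote the two numbers in question by $n_M^\sigma$ and $n_Q^\sigma$. Let $\kappa$
be the parity automorphism of $\fg$. It acts by $1$ on $\Omega_M(\fg,\chi)$ and by
$-1$ on $\Omega_Q(\fg,\chi)$. Having odd order, $\sigma$ fixes the orientations of
every class that it fixes. By Theorem \ref{thm:lie}, the Lefschetz numbers of
$\sigma$ and $\sigma\kappa$ on $H^*(X_\fg,\cL_\chi)$ are therefore
$n_M^\sigma-n_Q^\sigma$ and $n_M^\sigma+n_Q^\sigma$.

Let $\gamma$ and $\nu$ be commuting automorphisms of a variety, of order prime to
$p$ and of $p$-power order respectively. By \cite[Theorem 3.2]{DL}, the compactly
supported Lefschetz number of $\gamma\nu$ equals that of $\nu$ on the fixed locus
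of $\gamma$. Apply this to $\hat X$, with $\nu$ a deck transformation, and use
Poincar\'e duality. Our two Lefschetz numbers become the Euler characteristics of
$\cL_\chi$ on
\[(X_\fg)^\sigma=X_{\fg^\sigma}\qquad\text{and}\qquad
(X_\fg)^{\sigma\kappa}=(X_{\fg^\sigma})^\kappa.\]
The same computation for the identity of $\fg^\sigma$ shows that these are
$n_M(\fg^\sigma,\chi)\mp n_Q(\fg^\sigma,\chi)$.
\end{proof}

\subsection{Examples}

We close by testing Theorem \ref{thmA} against two known classifications.

\begin{ex}
Let $\gev=\bF_p^r\otimes F$ be a central split torus, and let $\chi=0$. Then
$X_\fg\to\god$ is an $\bF_p^r$-torsor. Its cohomology is the sum, over the weights
$\lambda\in\Hom(\bF_p^r,\bF_p)$, of the cohomology of the Artin--Schreier sheaf of
the quadratic form $\lambda(x^2)$. Each summand is a line, placed in the degree
equal to the rank of this form. On the other side, the weight $\lambda$ carries one
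simple supermodule up to parity change, namely that of the Clifford superalgebra of
$\lambda(x^2)$. It is of type Q exactly when the rank is odd. This is the parity
rule of \cite{Shi,Hay}.
\end{ex}

\begin{ex}
Let $\fg=\mathfrak{osp}(1|2)$ over $\bF_q$, and let $\chi$ be regular nilpotent.
Here $x^2$ is always nilpotent, so $y=t-x^2$ with $t^{[p]}=t$ and $[t,x]=0$. Hence
$X_\fg$ is the disjoint union of the plane $t=0$ and of $(p-1)/2$ quadrics
$a^2+bc=\lambda^2$, with $\lambda\in\bF_p^\times/\{\pm1\}$, on which $x=0$.

On the plane, $\chi(y)$ is a quadratic form of rank one. Its exponential sum is $q$
times a quadratic Gauss sum. On each quadric we may take $\chi(y)=c$. The locus
$c=0$ contributes $2q$ and its complement contributes $-q$. Thus $b_2=(p-1)/2$ and
$b_3=1$, while the other $b_j$ vanish. There are $(p-1)/2$ simple supermodules of
type M and one of type Q, in agreement with \cite[Section 6]{WZ}.
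\end{ex}

\end{document}
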